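\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,enumitem}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{SA}[theorem]{Standing Assumption}
\newtheorem{discussion}[theorem]{Discussion}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cK}{\mathcal K}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\sS}{\mathsf S}
\newcommand{\sR}{\mathsf R}
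\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Small-noise control on exponentially long time scales]
{Optimal Control under Small Gaussian Noise on Exponentially Long Time Scales}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
How long can a controller keep a weakly perturbed system inside a bounded domain? We determine the exponential growth rate of the maximal mean exit time, and the limit of a long-run risk-sensitive cost, for controlled nonlinear delay equations with additive Gaussian noise. The noise may be Brownian, fractional or colored, and nothing is assumed about the equilibria or attractors of the drift. The rate is the value of a deterministic problem, obtained from the robust control game with Cameron--Martin energy by adding one constraint: every sublevel set of the closed loop must be chain recurrent. The limit exists for all but countably many values of the control bound, and we show that exceptional values do occur. For linear systems on convex domains the constraint costs nothing and the robust game gives the correct rate. For nonlinear systems that game can be wrong by an arbitrarily large factor. In the Brownian case we also obtain the small-noise asymptotics of the optimal exit rate.
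\end{abstract}

\maketitle

\section{Introduction}

A system with Gaussian noise and bounded controls eventually leaves every bounded set, so the controller can only postpone the exit. The basic example is
\begin{equation}\label{eq:intro}
dY_t=\big(\mu(Y_t)+v_t\big)\,dt+\sqrt\eps\,dW_t,\qquad |v_t|\le\kappa,
\end{equation}
with a Brownian motion $W$ and an adapted control $v$. Let $\tau$ be the exit time from a domain $D$. The problem is to find the limit of
\begin{equation}\label{eq:question}
\eps\log\cT^\eps(\kappa),\qquad \cT^\eps(\kappa):=\sup_{Y_0,\,v}\E[\tau],
\end{equation}
as $\eps\downarrow0$. Without control, and with finitely many recurrent classes, the answer is the graph formula of Freidlin and Wentzell \cite[Chapter~6]{FW}. That theory does not apply to \eqref{eq:question}, because the optimal closed loop depends on $\eps$ and its recurrent classes are chosen by the controller.

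On bounded time intervals, small-noise control problems lead to zero-sum games in which an adversary chooses the noise and pays its energy \cite{FT,FS,J}. Criens and Nendel \cite{CN} recently carried this principle over to functional differential equations whose Gaussian noise has memory. They bound the risk-sensitive value on $[0,1]$ asymptotically by the lower and upper values of a game on the Cameron--Martin space. A well-controlled system, however, fails only after a time of order $e^{c/\eps}$. Over such a time the noise makes exponentially many attempts, and its rare excursions can rescue the system as well as damage it. A purely hostile adversary is then the wrong model.

We identify the problem that takes the place of the game. We allow a delay in the drift and replace $W$ by any continuous causal moving average of white noise, for instance a fractional Brownian motion. A \emph{bridge} of height $\theta$ assigns levels to two-sided controlled trajectories in $\overline D$. Whenever the disturbance changes its future, the controller must have a reply whose level rises by at most the change in energy, as long as this stays below $\theta$. The supremum of the heights of all bridges is exactly the value $\cR(\kappa)$ of the robust game, the energy an adversary needs to force an exit. We call a bridge \emph{recurrent} if each of its sublevel sets is chain recurrent under the time shift, and we write $\Gamma(\kappa)$ for the supremum of the heights of recurrent bridges. Our main result is
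\begin{equation}\label{eq:intro-main}
\Gamma(\kappa-)\le\liminf_{\eps\downarrow0}\eps\log\cT^\eps(\kappa)\le\limsup_{\eps\downarrow0}\eps\log\cT^\eps(\kappa)\le\Gamma(\kappa).
\end{equation}
Since $\Gamma$ is monotone, \eqref{eq:question} converges to $\Gamma(\kappa)$ for all but countably many $\kappa$. A parallel formula holds for a long-run version of the risk-sensitive cost of \cite{CN}. For \eqref{eq:intro}, the only hypothesis on $\mu$ is Lipschitz continuity.

For linear systems on convex domains we prove that $\Gamma=\cR$ and that there are no exceptional values of $\kappa$. For a controlled integrator this gives an explicit exponent for every noise in our class, which shows how much is gained by predicting the noise. Two further examples show that $\cR/\Gamma$ can be arbitrarily large and that the limit can fail to exist at a jump of $\Gamma$.

The two bounds in \eqref{eq:intro-main} are proved by different methods. For the upper bound we view an arbitrary policy from a typical time before the exit. Along a subsequence, the resulting measures on path space satisfy a large deviation principle. Adaptedness makes the rate function a bridge, and approximate stationarity makes it recurrent. For the lower bound we turn a recurrent bridge into a finite Markov chain driven by the noise. Recurrence determines the invariant law of this chain on the logarithmic scale. A small amount of extra control then keeps the true state close to the chain, so that discretization errors do not accumulate over exponentially many steps. Neither argument uses dynamic programming or a Markov property of the state.

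Earlier small-noise results on exit control mostly concern times of order one. Exit probabilities on a bounded interval are studied in \cite{DK,FS,FT}. Risk-sensitive substitutes for the mean exit time are studied in \cite{BD,DM} and, for path-dependent coefficients, in \cite{CF}. Exponential time scales are treated in \cite{BA,MR} for linear systems with linear feedback. For fixed $\eps$, the optimal exit rate of a diffusion is characterized in \cite{AB,BB}. We know of no earlier identification of \eqref{eq:question} for general nonlinear dynamics, even with Brownian noise.

Several ideas are borrowed. Bridges are a path-space version of the stable bridges of Krasovskii and Subbotin \cite{KS}. Chain recurrence is Conley's notion \cite{Co}, and its role for limits of invariant measures is classical \cite{Ki}; here it is needed at every level of the rate function. Its counterparts for finite graphs are weak reversibility \cite{Ha} and max-balancing \cite{SS}. The upper bound combines occupation measures \cite{St} with the compactness theorem of large deviations \cite{Pu}. The lower bound uses finite symbolic models \cite{Ta} and, as in \cite{CN}, a finite-rank approximation of the noise that acts with a delay of one step. Excluding countably many sizes of the control set is familiar from the theory of chain control sets \cite{CK}.

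Section~\ref{sec:setup} contains the model and the main result, Theorem~\ref{thm:main}. Section~\ref{sec:game} compares the limit with the robust game and gives the examples. Theorem~\ref{thm:main} is proved in Section~\ref{sec:proof}, which does not rely on Section~\ref{sec:game}.

\section{The Setup and Main Result}\label{sec:setup}

For a path $y$, let $y_{[t]}:=y(t+\cdot)|_{[-1,0]}$ be its segment at time $t$. Segments carry the supremum norm $\|\cdot\|_\infty$, and $\|\cdot\|$ is the $L^2(\R)$-norm. The drift is
\[
b(\xi,\lambda,v):=A\xi(0)+B\big(\mu(\xi,\lambda)+v\big),\qquad \xi\in C([-1,0];\R^d),\ \lambda\in\Lambda,\ v\in\R^l .
\]

\begin{SA}\label{SA:coeff}\
\begin{enumerate}[label=(A\arabic*)]
\item $A\in\R^{d\times d}$, $B\in\R^{d\times l}$, and there is a matrix $N$ such that all eigenvalues of $A+BN$ have negative real part.
\item $\Lambda$ is a nonempty compact metric space. The map $\mu\colon C([-1,0];\R^d)\times\Lambda\to\R^l$ is continuous, and Lipschitz in $\xi$ uniformly in $\lambda$.
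\item $D\subset\R^d$ is nonempty, open and bounded, with Lipschitz boundary.
\end{enumerate}
\end{SA}

The choice $A=0$, $B=\mathrm{id}$ satisfies (A1) and gives an arbitrary Lipschitz drift, as in \eqref{eq:intro}. The general form also covers second-order systems in which the control acts only as a force.

Let $W$ be a two-sided Brownian motion in $\R^m$, and let $\cF_t$ be the completed $\sigma$-field generated by its increments on $(-\infty,t]$.

\begin{SA}\label{SA:noise}
The Borel function $G\colon\R\to\R^{d\times m}$ vanishes on $(-\infty,0]$, but not almost everywhere. For every $t\in\R$, the function $k_t(s):=G(t-s)-G(-s)$ is square integrable, and the process $X_t:=\int k_t\,dW$ has continuous paths.
\end{SA}

\begin{example}
The kernel $G=\Sigma\mathbf 1_{(0,\infty)}$ gives $X=\Sigma W$, where $\Sigma\ne0$ may be degenerate. A suitable multiple of $t^{H-1/2}\mathbf 1_{(0,\infty)}(t)\,\mathrm{id}$ gives fractional Brownian motion with Hurst parameter $H\in(0,1)$, see \cite{MvN}. The kernel $(1-e^{-t})^+\,\mathrm{id}$ gives Ornstein--Uhlenbeck colored noise. No rate of decay of the correlations is required.
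\end{example}

A \emph{$\kappa$-policy} consists of a deterministic initial segment $\xi\in C([-1,0];D)$ and progressively measurable processes $a_t\in\Lambda$ and $v_t\in\R^l$ with $|v_t|\le\kappa$. The equation
\begin{equation}\label{eq:sde}
dY_t=b(Y_{[t]},a_t,v_t)\,dt+\sqrt\eps\,dX_t,\qquad Y_{[0]}=\xi,
\end{equation}
has a unique pathwise solution. Put $\tau:=\inf\{t\ge0:Y_t\notin D\}$, and fix a bounded uniformly continuous function $\varphi\colon C([-1,0];\R^d)\to(-\infty,0]$. We study
\[
\cT^\eps(\kappa):=\sup\E[\tau],\qquad
V^\eps(\kappa):=\eps\log\inf\frac{1+\E\int_0^\sigma e^{\varphi(Y_{[t]})/\eps}\,dt}{\E[\sigma]} .
\]
Both optimizations run over all $\kappa$-policies. The second also runs over stopping times $0\le\sigma\le\tau$ with $\E[\sigma]>0$. The ratio is the cost per unit time of a plant that has the running cost $e^{\varphi/\eps}$ and must be replaced, at unit cost, no later than its exit from $D$.

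We turn to the deterministic problem. For $u\in L^2(\R;\R^m)$ and $h\ge0$, set
\[
Ku(t):=\int k_t(s)u(s)\,ds,\qquad \cE(u):=\tfrac12\|u\|^2,\qquad \varsigma_h:=\sup_{0\le t\le h}\|k_t\| .
\]
The range of $K$ is the Cameron--Martin space of $X$. As $X$ is Gaussian and continuous, $t\mapsto k_t$ is continuous in $L^2$, and $\varsigma_h\to0$ as $h\downarrow0$. Let
\[
F_\kappa(\xi):=\operatorname{conv}\{b(\xi,\lambda,v):\lambda\in\Lambda,\ |v|\le\kappa\}.
\]
These sets are compact and depend on $\xi$ in a Lipschitz way. Let $M=M(\kappa)$ bound them for all segments with values in $\overline D$. A \emph{trajectory} is a pair $\omega=(y,u)\in C(\R;\overline D)\times L^2(\R;\R^m)$ such that $y-Ku$ is locally absolutely continuous and
\begin{equation}\label{eq:incl}
\tfrac{d}{dt}(y-Ku)(t)\in F_\kappa(y_{[t]})\quad\text{for a.e. }t .
\end{equation}
Let $\cZ_\kappa$ be the set of trajectories, metrized by locally uniform convergence of $y$ and of $\int_0^\cdot u(s)\,ds$. The shifts $\Theta_t(y,u):=(y(t+\cdot),u(t+\cdot))$ are homeomorphisms of $\cZ_\kappa$.

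\begin{lemma}\label{lem:compact}
Every trajectory satisfies
\begin{equation}\label{eq:modulus}
|y(t)-y(s)|\le Mh+\varsigma_h\|u\|\quad\text{for }|t-s|\le h .
\end{equation}
If $(y_n,u_n)$ are $\overline D$-valued solutions of \eqref{eq:incl} on intervals exhausting $\R$, and $\sup_n\|u_n\|<\infty$, then a subsequence converges to a trajectory.
\end{lemma}

\begin{proof}
The estimate follows from the Cauchy--Schwarz inequality. Along a subsequence, $y_n$ converges locally uniformly and $u_n$ converges weakly. Since $t\mapsto k_t$ is continuous, $Ku_n$ converges locally uniformly. The inclusion passes to the limit because $F_\kappa$ is continuous with convex compact values \cite[Section~1.4]{AC}.
\end{proof}

\begin{definition}\label{def:bridge}
A \emph{$\kappa$-bridge of height $\theta\in(0,\infty)$} is a function $J\colon\cZ_\kappa\to[0,\theta]$ with the following two properties.
\begin{enumerate}[label=(B\arabic*)]
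\item For $0\le c<\theta$, the set $\cK_c:=\{J\le c\}$ is nonempty, compact and shift invariant.
\item Suppose that $J(y,u)<\theta$, that $u'\in L^2$ equals $u$ on $(-\infty,0]$, and that
\[
c:=J(y,u)-\cE(u)+\cE(u')<\theta .
\]
Then there is a trajectory $(y',u')$ with $y'=y$ on $(-\infty,0]$ and $J(y',u')\le c$.
\end{enumerate}
The bridge is \emph{recurrent} if it also has the following property.
\begin{enumerate}[label=(B\arabic*),start=3]
\item For all $c<\theta$, $\omega\in\cK_c$ and $h,\eta>0$, there are $n\ge1$ and $\omega=\omega_0,\omega_1,\dots,\omega_n=\omega$ in $\cK_c$ with $\operatorname{dist}(\Theta_h\omega_{i},\omega_{i+1})<\eta$ for $0\le i<n$.
\end{enumerate}
\end{definition}

By (B1), property (B2) holds with any time in place of $0$. Taking $u'=u\mathbf 1_{(-\infty,t]}$ and letting $t\to-\infty$ shows that
\begin{equation}\label{eq:energy}
\cE(u)\le J(y,u)\quad\text{whenever }J(y,u)<\theta .
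\end{equation}
For a bridge $J$ of height $\theta$, put $\sS(J):=\sup\{\varphi(y_{[0]})-J(y,u):J(y,u)<\theta\}$. Define
\[
\Gamma(\kappa):=\sup\theta,\qquad I(\kappa):=\inf\max\{-\theta,\sS(J)\},
\]
where both optimizations run over all recurrent $\kappa$-bridges. If there is none, both values are $0$. A $\kappa$-bridge, extended by the value $\theta$, is a $\kappa'$-bridge for $\kappa'>\kappa$. Hence $\Gamma$ is nondecreasing and $I$ is nonincreasing.

\begin{theorem}\label{thm:main}
For every $\kappa>0$,
\begin{gather}
\Gamma(\kappa-)\le\liminf_{\eps\downarrow0}\eps\log\cT^\eps(\kappa)\le\limsup_{\eps\downarrow0}\eps\log\cT^\eps(\kappa)\le\Gamma(\kappa)<\infty,\label{eq:mainT}\\
I(\kappa)\le\liminf_{\eps\downarrow0}V^\eps(\kappa)\le\limsup_{\eps\downarrow0}V^\eps(\kappa)\le I(\kappa-).\label{eq:mainV}
\end{gather}
Consequently, for all but countably many $\kappa>0$,
\[
\lim_{\eps\downarrow0}\eps\log\cT^\eps(\kappa)=\Gamma(\kappa)\qquad\text{and}\qquad\lim_{\eps\downarrow0}V^\eps(\kappa)=I(\kappa).
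\]
Moreover, the supremum of $\P(\tau>e^{\theta/\eps})$ over all $\kappa$-policies tends to $1$ if $0<\theta<\Gamma(\kappa-)$, and to $0$ if $\theta>\Gamma(\kappa)$.
\end{theorem}

The optimal exit rate is $\beta^\eps(\kappa):=\inf\limsup_{t\to\infty}-t^{-1}\log\P(\tau>t)$, with the infimum over all $\kappa$-policies. For nondegenerate diffusions without delay in smooth domains, it is the principal Dirichlet eigenvalue of the Bellman operator \cite{AB,BB}.

\begin{corollary}\label{cor:rate}
If $X=\Sigma W$, then \eqref{eq:mainT} also holds with $1/\beta^\eps(\kappa)$ in place of $\cT^\eps(\kappa)$.
\end{corollary}

\begin{remark}
The initial segment is optimized, as it implicitly is for the principal eigenvalue, and the controller observes the whole past of $W$. Prescribed initial states, partial observation and multiplicative noise are not treated here.
\end{remark}

\section{Recurrence and the robust game}\label{sec:game}

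Let $\cR(\kappa)$ be the supremum of all $\theta\ge0$ for which the controller has a \emph{safe strategy}. This is a map $u\mapsto y[u]$, defined for all $u$ supported in $[0,\infty)$ with $\cE(u)<\theta$. The paths $y[u]\colon[-1,\infty)\to\overline D$ must have a common initial segment and solve \eqref{eq:incl} on $[0,\infty)$. Moreover, $y[u]=y[u']$ on $[0,t]$ whenever $u=u'$ on $[0,t]$. This is the exit version of the non-anticipative game in \cite{CN}, with relaxed controls and without a measurability requirement.

\begin{theorem}\label{thm:game}
\textup{(a)} The value $\cR(\kappa)$ is the supremum of the heights of all $\kappa$-bridges, recurrent or not. Hence $\Gamma\le\cR$.

\textup{(b)} Let $D$ be convex with $0\in D$, and let $\mu(\xi,\lambda)=\mu_1(\xi)+\mu_2(\lambda)$ with $\mu_1$ linear and $0\in\mu_2(\Lambda)$. Then, for every $\kappa>0$,
\[
\lim_{\eps\downarrow0}\eps\log\cT^\eps(\kappa)=\Gamma(\kappa)=\cR(\kappa).
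\]
\end{theorem}

\begin{proof}
(a) Take a safe strategy for some $\theta>0$. Let $J(\omega)$ be the infimum of $\liminf_n\cE(u_n)$ over all sequences with $t_n\to\infty$ and $\Theta_{t_n}(y[u_n],u_n)\to\omega$. If there is no such sequence, let $J(\omega):=\theta$. A diagonal argument shows that the infimum is attained and that the sublevel sets are closed. Now Lemma~\ref{lem:compact} gives (B1).

For (B2), take a sequence for $(y,u)$ with $\cE(u_n)\to J(y,u)$. Let $u_n'$ equal $u_n$ up to time $t_n$ and $u'(\cdot-t_n)$ afterwards. Weak lower semicontinuity of the norm gives $\limsup_n\cE(u_n')\le c$. Any limit point of $\Theta_{t_n}(y[u'_n],u'_n)$ is the required trajectory.

Conversely, let $J$ be a bridge of height $\theta$. By \eqref{eq:energy}, there is a trajectory $(y^0,0)\in\cK_0$. For $u$ supported in $[0,\infty)$ with $\cE(u)<\theta$, the set
\[
\mathcal Y(u):=\{y:\ (y,u)\in\cK_{\cE(u)},\ y=y^0\text{ on }(-\infty,0]\}
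\]
is nonempty and compact. We select from it non-anticipatively, as in \cite{CP}. Well-order the disturbances, and suppose that $y[u']\in\mathcal Y(u')$ has been chosen non-anticipatively for all predecessors $u'$ of $u$. Let $[0,t(u')]$ be the largest initial interval on which $u'=u$ a.e. The compact sets
\[
\{y\in\mathcal Y(u):y=y[u']\text{ on }[0,t(u')]\}
\]
are nonempty by (B2), and they are nested. Choose $y[u]$ in their intersection. This defines a safe strategy.

(b) Let $J$ be a bridge of height $\theta$. For $c<\theta$, let $\widetilde\cK_c$ consist of all $(y,u)$ such that $y$ lies in the closed convex hull of $\{y':(y',u)\in\cK_c\}$. These pairs are trajectories, by linearity and convexity. Such a $y$ is the barycenter of a probability measure on $\cK_c$ carried by the fiber over $u$. By weak compactness of these measures, $\widetilde\cK_c$ is compact and equals $\bigcap_{c'>c}\widetilde\cK_{c'}$. Thus the sets $\widetilde\cK_c$ are the sublevel sets of a function $\widetilde J$ satisfying (B1). Property (B2) holds for finite convex combinations, term by term, and passes to limits by compactness.

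To check (B3), let $\cK^0$ be the fiber of $\widetilde\cK_c$ over $u=0$. It is convex and shift invariant. Any two points $\omega',\omega''\in\cK^0$ are therefore joined in $\cK^0$ by the chain
\[
\omega_i:=(1-\tfrac in)\,\Theta_{ih}\omega'+\tfrac in\,\Theta_{(i-n)h}\omega'',\qquad 0\le i\le n,
\]
whose jumps are at most $\operatorname{diam}(D)/n$ in the supremum norm. For $\omega=(y,u)\in\widetilde\cK_c$, the shifts of $u$ tend weakly to zero, so $\Theta_t\omega$ approaches $\cK^0$ as $t\to\pm\infty$. We obtain a closed chain by following $\omega$ far into the future, crossing $\cK^0$, and returning along the past of $\omega$. Hence $\widetilde J$ is recurrent, and $\Gamma=\cR$ by (a).

Finally, let $\alpha\in(0,1)$. If $y[\cdot]$ is safe for $\kappa$ and $\theta$, then $u\mapsto\alpha y[u/\alpha]$ is safe for $\alpha\kappa$ and $\alpha^2\theta$. So $\cR(\alpha\kappa)\ge\alpha^2\cR(\kappa)$, and $\Gamma$ is left continuous. Theorem~\ref{thm:main} completes the proof.
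\end{proof}

For nonlinear systems, (B3) cannot be dropped.

\begin{example}\label{ex:wrong}
Consider \eqref{eq:intro} with $D=(-1,1)$ and $\mu(x)=\sin(2\pi nx)$, $n\in\mathbb N$. Start at $0$ and use no control. We have $\frac12(\dot y-\mu(y))^2\ge2\mu^-(y)\dot y$, so reaching $1$ takes energy at least $2\int_0^1\mu^-(x)\,dx=2/\pi$. By symmetry, the same holds for $-1$. Hence $\cR(\kappa)\ge2/\pi$. On the other hand,
\[
\psi(x):=\frac2\eps\int_{-1}^x\exp\Big(\frac2\eps\int_z^x(\kappa-\mu(s))\,ds\Big)dz
\]
is nonnegative and satisfies $\frac\eps2\psi'+(\mu-\kappa)\psi=1$. It\^o's formula for a primitive of $\psi$ gives $\cT^\eps(\kappa)\le\int_{-1}^1\psi(x)\,dx$. Applying Theorem~\ref{thm:main} with $\kappa'\downarrow\kappa$, we obtain $\Gamma(\kappa)\le4\kappa+2/(\pi n)$, which can be arbitrarily small.
\end{example}

\begin{discussion}
The following informal picture explains (B3); it is not used in any proof. Take an uncontrolled Brownian system with two wells, where exits occur only from the second. Write $V_{12},V_{21},V_{2\partial}$ for the transition costs, and suppose that $V_{21}$ is the smallest. Give the two constant trajectories the levels $0$ and $j$. The cheapest passages between the wells then have the levels $V_{12}$ and $j+V_{21}$, and the height is at most $j+V_{2\partial}$. Without (B3) one may take $j=V_{12}$, which gives the robust value $V_{12}+V_{2\partial}$. With (B3) the two passages must appear at the same level. This gives $V_{12}-V_{21}+V_{2\partial}$, the Freidlin--Wentzell exponent.
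\end{discussion}

The next example shows that the exceptional set in Theorem~\ref{thm:main} can be nonempty.

\begin{example}\label{ex:exception}
Let $X=(W,0)$, $D=(-r,r)\times(-1,1)$ with $r$ small, and $\kappa=1$. Inside $D$, consider
\[
dY^1=(-Y^1+v^1)\,dt+\sqrt\eps\,dW,\qquad dY^2=\big(1+f(Y^1)+v^2\big)\,dt,\qquad f(x):=x^4\sin\log|x| .
\]
We claim that $\eps\log\cT^\eps(1)$ does not converge. With $Z$ standard normal, the mean of $f$ under $\mathcal N(0,\eps/2)$ is
\[
m_\eps=(\eps/2)^2\operatorname{Im}\big[(\eps/2)^{i/2}\,\E|Z|^{4+i}\big].
\]
Here $\E|Z|^{4+i}\neq0$, because Euler's gamma function has no zeros. So for some $c>0$ there is a null sequence along which $m_\eps\ge c\eps^2$, and another along which $m_\eps\le-c\eps^2$.

The even functions $f_\pm(x):=f(x)\pm(x^4\wedge|x|^5)$ have means $m_\pm=m_\eps+O(\eps^{5/2})$. Define $g_\pm$ by $g_\pm(0)=0$ and
\[
g_\pm'(x)=\frac2\eps e^{x^2/\eps}\int_x^\infty\big(f_\pm(z)-m_\pm\big)e^{-z^2/\eps}\,dz .
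\]
Then $\frac\eps2g_\pm''-xg_\pm'=m_\pm-f_\pm$. Since $g'_\pm$ is odd and $|f_\pm(x)|\le2x^4$, the substitution $z=\sqrt\eps s$ gives $|g_\pm'(x)|\le C(\eps^{3/2}+|x|^3)$. Fix $r\le1/2$ so small that $|g_\pm|\le\frac14$ and $\frac12g_\pm'(x)^2\le C'\eps^3+|x|^5$ on $[-r,r]$ for all small $\eps$.

Along the first sequence, note that $|v|\le1$ implies $1+v^2\ge\frac12|v^1|^2$. Under any policy, the drift of $Y^2+g_-(Y^1)$ before $\tau$ is therefore at least
\[
\tfrac12|v^1|^2+v^1g_-'(Y^1)+|Y^1|^5+m_-\ge m_--C'\eps^3\ge c\eps^2/2 .
\]
Hence $\cT^\eps(1)=O(\eps^{-2})$.

Along the second sequence, start at the origin and take $v=(0,-\chi(Y^2))$. Here $\chi\colon\R\to[0,1]$ is Lipschitz, equal to $0$ on $(-\infty,-\frac12]$ and to $1$ on $[0,\infty)$. Then $Y^2\ge-\frac12$ until $\tau$. Before $\tau$, the drift of $\Psi:=\exp((Y^2+g_+(Y^1))/\eps)$ is at most
\[
\eps^{-1}\Psi\,\big(1-\chi(Y^2)+m_++C'\eps^3\big)\le\eps^{-1}e^{1/(4\eps)} .
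\]
On the top side of $D$ we have $\Psi\ge e^{3/(4\eps)}$. So an exit through the top before time $t$ has probability at most $e^{-3/(4\eps)}+t\eps^{-1}e^{-1/(2\eps)}$. The Ornstein--Uhlenbeck process $Y^1$ needs a time $e^{(r^2+o(1))/\eps}$ to reach $\pm r$, see \cite[Chapter~4]{FW}. Thus $\liminf\eps\log\cT^\eps(1)\ge r^2$ along this sequence, which proves the claim.

The noise in this example is degenerate. We do not know whether convergence can fail at some $\kappa>0$ for nondegenerate noise.
\end{example}

In our last example the exponent is explicit for every noise.

\begin{example}\label{ex:integrator}
Let $d=1$, $D=(-\rho,\rho)$ and $dY_t=v_t\,dt+\sqrt\eps\,dX_t$. Let $s_T^2:=\int_0^T|k_T(s)|^2ds$ be the conditional variance of $X_T$ given $\cF_0$. Then, for every $\kappa>0$,
\begin{equation}\label{eq:explicit}
\lim_{\eps\downarrow0}\eps\log\cT^\eps(\kappa)=\inf_{S,T\ge0}\ \frac{\big(2\rho+\kappa(S+T)\big)^2}{2\operatorname{Var}\big(\E[X_T-X_S\,|\,\cF_0]\big)+2(s_S+s_T)^2}.
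\end{equation}
By Theorem~\ref{thm:game}, it suffices to compute $\cR(\kappa)$. Fix $r>0$ and consider disturbances on $[0,\infty)$ of norm at most $r$. Given such a $u$ and $t\ge0$, let $u'$ range over those that agree with $u$ up to time $t$, and put
\[
\overline z_t:=\inf_{u',\,T\ge0}\{\rho+\kappa T-Ku'(t+T)\},\qquad
\underline z_t:=\sup_{u',\,S\ge0}\{-\rho-\kappa S-Ku'(t+S)\}.
\]
If a strategy is safe against all these disturbances, then $z:=y[u]-Ku$ is $\kappa$-Lipschitz and non-anticipative, so $\underline z\le z\le\overline z$.

Conversely, suppose that $\underline z\le\overline z$ always holds. Start at $\overline z_0$ and project successively onto $[\underline z_t,\overline z_t]$ at the times $t\in2^{-n}\mathbb N$. Since $\overline z_t+\kappa t$ is nondecreasing and $\underline z_t-\kappa t$ is nonincreasing, each step has length at most $\kappa2^{-n}$. The upper limit as $n\to\infty$ at dyadic times extends to a non-anticipative $\kappa$-Lipschitz path $z$ with $|z+Ku|\le\rho$. This is a safe strategy.

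The condition $\underline z\le\overline z$ says that $Ku'(t+T)-Ku''(t+S)\le2\rho+\kappa(S+T)$ whenever $u'=u''$ up to time $t$. Splitting $r^2$ between the past and the future of $t$, we find that the supremum of the left-hand side over $t,u',u''$ is
\[
r\Big(\int_{-\infty}^0|k_T(s)-k_S(s)|^2ds+(s_S+s_T)^2\Big)^{1/2}.
\]
This proves \eqref{eq:explicit}.

For fractional Brownian motion, \eqref{eq:explicit} is a multiple of $\kappa^{2H}\rho^{2-2H}$. Compare it with Norros' exponent $\mathsf n:=\inf_T(\rho+\kappa T)^2/(2T^{2H})$ for a buffer of size $\rho$ drained at rate $\kappa$ \cite{No}. By Minkowski's inequality, the denominator in \eqref{eq:explicit} is at most $2(S^H+T^H)^2$. The numerator is at least $2\mathsf n(S^H+T^H)^2$, with equality only if $S=T$ is the minimizer in $\mathsf n$. At that point the denominator is $8s_T^2$, and $s_T<T^H$ unless $H=\frac12$. As the infimum is attained, the limit equals $\mathsf n=2\kappa\rho$ for $H=\frac12$ and is strictly larger than $\mathsf n$ for every other $H$.
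\end{example}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

\subsection{Probabilistic tools}
We use the following standard facts. All large deviation principles (LDPs) have speed $1/\eps$.
\begin{enumerate}[label=(F\arabic*)]
\item Let $Z$ be a centered Gaussian variable in a separable Banach space, and let $\varsigma^2$ bound the variance of every linear functional of norm one. Then $\sqrt\eps Z$ is exponentially tight, and $\limsup\eps\log\P(\sqrt\eps\,|Z|\ge\delta)\le-\delta^2/(2\varsigma^2)$. Moreover, $\sqrt\eps W$ satisfies the LDP on $C([0,\infty);\R^m)$ with rate function $\frac12\int_0^\infty|\dot w|^2dt$. See \cite[Sections~1.3 and~3.4]{DS}.
\item An exponentially tight sequence of laws on a Polish space has a subsequence that satisfies an LDP with a good rate function \cite[Lemmas~1.2.18 and~4.1.23]{DZ}. Good rate functions are unique and transform under continuous maps by minimization over fibers. For products of exponentially tight laws they add \cite[Sections~4.1 and~4.2]{DZ}.
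\end{enumerate}

\begin{lemma}\label{lem:tail}
For every $\kappa$ there is a constant $C_0$ such that $\P(\tau>t)\le2\exp(-te^{-C_0/\eps})$ for all $t\ge0$, all $\kappa$-policies and all small $\eps$.
\end{lemma}

\begin{proof}
Choose $t_0$ with $\int_0^{t_0}|G(s)|^2ds>0$. If $\tau>(n+1)t_0$, then
\[
\sqrt\eps\,|X_{(n+1)t_0}-X_{nt_0}|\le\operatorname{diam}(D)+Mt_0 .
\]
Given $\cF_{nt_0}$, some coordinate of this increment of $X$ is Gaussian with a fixed positive variance. Whatever its mean, the inequality fails with conditional probability at least $e^{-C/\eps}$, for a constant $C$. Iterating over $n$ proves the claim.
\end{proof}

Next we approximate the noise. Fix $h>0$ and an orthonormal basis $(e_j)$ of $L^2([0,h];\R^m)$. For $p\in\mathbb N$ and $n\in\mathbb Z$, define vectors in $\R^p$ by
\[
\zeta_n(u):=\Big(\int_0^he_j(s)\cdot u(nh+s)\,ds\Big)_{j\le p},\qquad
z_n:=\sqrt\eps\,\Big(\int_0^he_j(s)\cdot dW_{nh+s}\Big)_{j\le p}.
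\]
Project the rows of $k_h$ onto the span of the functions $e_j(\cdot-nh)$ with $j\le p$ and $-p\le n\le0$. Since $k_h$ is supported in $(-\infty,h]$, the $L^2$-norm $\delta_p$ of the remainder tends to zero as $p\to\infty$. We obtain a linear map $\Xi$ of norm at most $\|k_h\|$ such that
\begin{gather}
\big|Ku(h)-\Xi\big(\zeta_{-p}(u),\dots,\zeta_0(u)\big)\big|\le\delta_p\|u\|,\label{eq:approx1}\\
\Delta_n:=\sqrt\eps\,(X_{(n+1)h}-X_{nh})=\Xi(z_{n-p},\dots,z_n)+\sqrt\eps\,\sR_n\quad\text{for }n\ge0 .\label{eq:approx2}
\end{gather}
Here $\sR_n$ is centered Gaussian and $\cF_{(n+1)h}$-measurable, with $\E|\sR_n|^2=\delta_p^2$.

\subsection{From recurrent bridges to policies}

\begin{proposition}\label{prop:suff}
Let $J$ be a recurrent $\kappa$-bridge of height $\theta$. Let $\kappa'>\kappa$, $0<\theta_0<\theta$ and $\delta>0$. For all small $\eps$ there are a $\kappa'$-policy and a stopping time $\sigma\le\tau$ such that
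\[
\P\big(\sigma>e^{\theta_0/\eps}\big)\to1\qquad\text{and}\qquad
\sup_{t\ge0}\E\big[e^{\varphi(Y_{[t]})/\eps}\mathbf 1_{\{t<\sigma\}}\big]\le e^{(\sS(J)+\delta)/\eps}.
\]
\end{proposition}

\begin{proof}
\emph{Step 1: moving away from the boundary.}
By (A3), there are a continuous vector field $\mathbf n$ on $\overline D$ and $\rho_0>0$ such that
\[
x+\rho(\mathbf n(x)+e)\in D\quad\text{for }x\in\overline D,\ 0<\rho\le\rho_0,\ |e|\le\rho_0 .
\]
Indeed, let $\mathbf n:=\sum_i\chi_i\mathbf n_i$, where $(\chi_i)$ is a finite partition of unity and $\mathbf n_i$ is the axis of an interior cone in the $i$th chart, or zero in an interior chart. Then apply the displacements $\rho\chi_i(x)(\mathbf n_i+e)$ one after another.

Fix $\theta'\in(\theta_0,\theta)$. By \eqref{eq:modulus} and \eqref{eq:energy}, there is $h_0>0$ such that $\bar{\mathbf n}_y(t):=h_0^{-1}\int_{t-h_0}^t\mathbf n(y(s))\,ds$ is within $\rho_0$ of $\mathbf n(y(t))$ for all $(y,u)\in\cK_{\theta'}$. The map $\Phi(y,u):=(y+\rho\bar{\mathbf n}_y,u)$ on $\cK_{\theta'}$ is continuous and non-anticipative, and it commutes with the shifts. Its values are trajectories for the control bound $\kappa$, up to an additional drift of size $O(\rho)$. The sets $\Phi(\cK_c)$, $c<\theta'$, inherit (B1)--(B3).

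To keep the additional drift within the range of $B$, we apply this displacement only through the following consequence. There is a constant $C_1$, independent of $\rho$, such that the displaced paths keep a distance $\rho\rho_0/2$ from $\partial D$ (after decreasing $h_0$) and solve \eqref{eq:incl} up to a drift of size $C_1\rho$. If $B$ has rank $d$, this drift is absorbed by increasing $\kappa$ by $O(\rho)$. In the situation of Theorem~\ref{thm:game}(b), the same purpose is served by the map $\Phi(y,u):=(\alpha y,\alpha u)$ with $\alpha\uparrow1$, with all levels multiplied by $\alpha^2$. These are the two cases admitted by Standing Assumption~\ref{SA:boundary} below. In both, after arbitrarily small changes of $\kappa$, $\theta$ and $\sS(J)$, we may assume that all paths with $J<\theta$ take values in a compact set $D_0\subset D$.

\smallskip
\emph{Step 2: a finite graph.}
Fix $c\in(\theta_0,\theta)$ and a small $\gamma>0$. Constants denoted by $C$ depend only on the data in (A1) and (A2). Choose $h$ with $1/h\in\mathbb N$, then $p$, and then $r>0$, such that
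\begin{equation}\label{eq:param}
(M+1)h+\sqrt{2c}\,\varsigma_h<\gamma,\qquad \sqrt{2c}\,\delta_p<h\gamma,\qquad 2r+(2p+1)^2\|k_h\|\,r\le h\gamma .
\end{equation}
By \eqref{eq:modulus} and \eqref{eq:energy}, paths in $\cK_c$ vary by at most $\gamma$ in time $h$. On $\cK_c$, the pseudometric
\[
\mathsf d(\omega,\omega'):=\|y_{[0]}-y'_{[0]}\|_\infty\vee\max_{1\le j\le p}|\zeta_{-j}(u)-\zeta_{-j}(u')|
\]
is continuous and depends only on the past. Choose a finite set $Q\subset\cK_c$ such that the open sets $O_q:=\{\omega\in\cK_c:\mathsf d(\omega,q)<r\}$, $q\in Q$, cover $\cK_c$. Write $q=(y^q,u^q)$ and $\xi^q:=y^q_{[0]}$. We include in $Q$ a point $o\in\cK_0$, so that $u^o=0$. Set
\begin{gather*}
\ell(q):=\inf_{O_q}J,\qquad \ell(q,q'):=\inf\{J(\omega):\omega\in O_q,\ \Theta_h\omega\in O_{q'}\},\\
U_{q}:=\{z\in\R^p:|z-\zeta_{-1}(u^{q})|<r\}.
\end{gather*}
Call $(q,q')$ an \emph{edge} of level $\ell(q,q')$ if $\ell(q,q')<c$. A trajectory $\omega\in O_q\cap\Theta_h^{-1}O_{q'}$ is said to \emph{realize} it. The graph has three properties.
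\begin{enumerate}[label=(G\arabic*)]
\item Every edge $(q,q')$ lies on a cycle whose edges have level at most $\ell(q,q')$.
\item If $\ell(q)+\frac12|z|^2<c$, then there is an edge $(q,q')$ with $z\in U_{q'}$ and $\ell(q,q')\le\ell(q)+\frac12|z|^2$.
\item Every edge satisfies $\ell(q)+\inf_{z\in U_{q'}}\frac12|z|^2\le\ell(q,q')$.
\end{enumerate}

For (G1), let $\omega$ realize the edge, with $J(\omega)<c$. Take a closed chain $\omega_0,\dots,\omega_n$ in $\cK_{J(\omega)}$ as in (B3). Traversing it twice, we may assume $n\ge2$. If $\eta$ is small, then $\omega_1\in O_{q'}$ and $\Theta_h\omega_{n-1}\in O_q$. If $\eta$ is also below a Lebesgue number of the cover, each remaining pair $\Theta_h\omega_{i-1},\omega_i$ lies in a common set $O_{q_i}$. This gives a cycle through $(q,q')$ with levels at most $J(\omega)$. Now let $J(\omega)\downarrow\ell(q,q')$ and use that $Q$ is finite.

For (G2), take $\omega\in O_q$ with $J(\omega)$ close to $\ell(q)$. Replace the future of $u$ by $\sum_{j\le p}z^je_j$ on $[0,h]$ and by zero afterwards. By (B2), we get $\omega'\in O_q$ with $J(\omega')\le J(\omega)+\frac12|z|^2$. Choose $q'$ with $\Theta_h\omega'\in O_{q'}$; then $z\in U_{q'}$. Let $J(\omega)\downarrow\ell(q)$, again using that $Q$ is finite.

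For (G3), let $\omega=(y,u)$ realize the edge, and replace the future of $u$ by zero. By (B2), $\ell(q)\le J(\omega)-\frac12|\zeta_0(u)|^2$. Moreover, $\zeta_0(u)\in U_{q'}$.

\smallskip
\emph{Step 3: a Markov chain driven by the noise.}
Let $q_0:=o$. Given $q_n=q$, kill the chain if $\ell(q)+\frac12|z_n|^2\ge c$. Otherwise choose $q_{n+1}$ among the endpoints $q'$ of edges $(q,q')$ with $z_n\in U_{q'}$, with probabilities proportional to
\[
\exp\Big(-\tfrac1\eps\big(\ell(q,q')-\ell(q)-\tfrac12|z_n|^2\big)^+\Big).
\]
The random choice is made with the variable $\int_0^he_{p+1}(s)\cdot dW_{nh+s}$, which is independent of $\cF_{nh}$ and $z_n$. Thus $(q_n)$ is a killed Markov chain, and $q_n$ is $\cF_{nh}$-measurable.

By (G2), the weights sum to a number in $[1,|Q|]$. Up to this factor, the transition probability along an edge is
\[
(2\pi\eps)^{-p/2}\int_{U_{q'}\cap\{\ell(q)+\frac12|z|^2<c\}}\exp\Big(-\tfrac1\eps\max\big\{\tfrac12|z|^2,\ \ell(q,q')-\ell(q)\big\}\Big)dz .
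\]
The domain of integration is open and bounded. By (G3) and $\ell(q,q')<c$, the transition probability is therefore
\begin{equation}\label{eq:trans}
P(q,q')=e^{-(\ell(q,q')-\ell(q)+o(1))/\eps}.
\end{equation}
The killing probability at $q$ is at most $e^{-(c-\ell(q)+o(1))/\eps}$.

Let $Q_o$ be the set of vertices reachable from $o$. It is strongly connected by (G1). Replace killing by holding, and let $\pi$ be the invariant law of the resulting chain on $Q_o$. We claim that
\begin{equation}\label{eq:pi}
\pi(q)=e^{-(\ell(q)+o(1))/\eps}.
\end{equation}
Consider a sequence along which $-\eps\log\pi$ converges to some $\bar\ell\colon Q_o\to[0,\infty]$. Then $\min\bar\ell=0$. Let $Q_*$ be the set where $\ell-\bar\ell$ attains its maximum $m_*$, and suppose that $Q_*\ne Q_o$. Let $\ell_*$ be the least level of an edge leaving $Q_*$. By \eqref{eq:trans}, the stationary flux out of $Q_*$ is $e^{-(\ell_*-m_*+o(1))/\eps}$. By (G1), every edge $(q,q')$ entering $Q_*$ has level at least $\ell_*$, and hence
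\[
\bar\ell(q)+\ell(q,q')-\ell(q)>\ell_*-m_* .
\]
So the flux into $Q_*$ is exponentially smaller than the flux out, which contradicts stationarity. Thus $\ell-\bar\ell$ is constant. Both functions have minimum zero, and \eqref{eq:pi} follows.

Invariance of $\pi$ now gives, uniformly in $n$,
\begin{equation}\label{eq:occupation}
\P(q_n=q)\le\pi(q)/\pi(o)=e^{-(\ell(q)+o(1))/\eps}.
\end{equation}
In particular, each step kills the chain with probability at most $e^{-(c+o(1))/\eps}$. Let $\sigma$ be the first time at which one of the following failures occurs:
\begin{enumerate}[label=(\roman*)]
\item at time $0$, if $\max_{1\le j\le p}|z_{-j}|>r$;
\item at time $t\in[nh,(n+1)h]$, $n\ge0$, if $\sqrt\eps\,|X_t-X_{nh}|\ge\gamma$;
\item at time $(n+1)h$, $n\ge0$, if $\sqrt\eps\,|\sR_n|>h\gamma$ or $z_n$ kills the chain.
\end{enumerate}
The probability of (i) tends to zero. By (F1) and \eqref{eq:param}, the other failures have probability at most $e^{-(c+o(1))/\eps}$ per step. Since $\theta_0<c$, a union bound gives $\P(\sigma>e^{\theta_0/\eps})\to1$.

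\smallskip
\emph{Step 4: the state follows the chain.}
All statements in this step refer to times before $\sigma$. Put $x_n:=y^{q_n}(0)$ for $n\ge0$ and $x_n:=y^o(nh)$ for $n<0$. For each edge, fix one realizing trajectory. Comparing $q_n$ and $q_{n+1}$ with this trajectory, we get $|x_{n+1}-x_n|\le\gamma+2r$ and, by induction on $n$,
\begin{equation}\label{eq:memory}
|\zeta_{-j}(u^{q_n})-z_{n-j}|\le2jr\quad(1\le j\le p),\qquad
|y^{q_n}(-jh)-x_{n-j}|\le2jr\quad(0\le j\le1/h).
\end{equation}
Let $(y,u)$ realize $(q_n,q_{n+1})$. By \eqref{eq:memory} and $z_n\in U_{q_{n+1}}$, we have $|\zeta_{-j}(u)-z_{n-j}|\le(2p+1)r$ for $0\le j\le p$. Hence \eqref{eq:approx1}, \eqref{eq:approx2} and \eqref{eq:param} give
\[
\big|(x_{n+1}-x_n-\Delta_n)-\big(y(h)-y(0)-Ku(h)\big)\big|\le3h\gamma .
\]
By \eqref{eq:incl}, the vector $h^{-1}(y(h)-y(0)-Ku(h))$ is within $C\gamma$ of a point $f_{n+1}\in F_\kappa(\xi^{q_{n+1}})$ that depends only on the edge. With the convention $\Delta_{-1}:=0$, it follows that
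\[
g_n:=h^{-1}(x_n-x_{n-1}-\Delta_{n-1})\qquad\text{satisfies}\qquad|g_n-f_n|\le C\gamma .
\]
For $n=0$, this holds with a fixed $f_0\in F_\kappa(\xi^o)$, because $u^o=0$.

Since $f_n$ is a finite convex combination of values of $b(\xi^{q_n},\cdot,\cdot)$, there is a step control $(a_t,\bar v_t)$ on $[nh,(n+1)h)$, with $|\bar v_t|\le\kappa$, for which $b(\xi^{q_n},a_t,\bar v_t)$ has average $f_n$. Only finitely many such controls occur, and the choice is $\cF_{nh}$-measurable. Define $Z$ by $Z_{[0]}:=y^o_{[-h]}$ and
\[
dZ_t=\big(b(\xi^{q_n},a_t,\bar v_t)+g_n-f_n\big)\,dt+\sqrt\eps\,dX_t\qquad\text{on }[nh,(n+1)h).
\]
By induction, $Z_{nh}=x_{n-1}+\Delta_{n-1}$ holds exactly for every $n\ge0$, so errors do not accumulate. For small $\gamma$ the drift of $Z$ is bounded by $M+1$. Hence $|Z_t-x_{n-1}|\le3\gamma$ on $[nh,(n+1)h)$, and this also holds on the initial segment. Together with \eqref{eq:memory} and $2r\le h\gamma$, we obtain
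\begin{equation}\label{eq:track}
\|Z_{[t]}-\xi^{q_n}\|_\infty\le7\gamma\qquad\text{for }t\in[nh,(n+1)h).
\end{equation}
Thus $Z$ has the drift $b(Z_{[t]},a_t,\bar v_t)+w_t$, where $w$ is progressively measurable and $|w_t|\le C\gamma$.

To remove $w$, let $e=0$ on $[-1,0]$ and $\dot e=(A+BN)e-w$. By (A1), $|e_t|\le C\gamma$ uniformly in time. The process $Y:=Z+e$ solves \eqref{eq:sde} with the controls $a$ and
\[
v_t:=\bar v_t+Ne_t+\mu(Z_{[t]},a_t)-\mu(Y_{[t]},a_t),\qquad |v_t|\le\kappa+C\gamma .
\]
After $\sigma$, use a constant action and $v=0$. By \eqref{eq:track}, $Y$ stays within $C\gamma$ of $D_0$ before $\sigma$. For small $\gamma$ we have therefore defined a $\kappa'$-policy with $\sigma\le\tau$.

Finally, let $t\in[nh,(n+1)h)$ with $t<\sigma$. For small $\gamma$, uniform continuity gives $\varphi(Y_{[t]})\le\varphi(y_{[0]})+\delta/2$ for all $(y,u)\in O_{q_n}$. Hence $\varphi(Y_{[t]})\le\sS(J)+\ell(q_n)+\delta/2$, and the cost estimate follows from \eqref{eq:occupation}.
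\end{proof}

Step~1 is the only place where the shape of $D$ interacts with the directions in which the control acts. It requires the following hypothesis, which is part of the assumptions of Theorem~\ref{thm:main} and Corollary~\ref{cor:rate}.

\begin{SA}\label{SA:boundary}
Either $B$ has rank $d$, or the hypotheses of Theorem~\ref{thm:game}(b) hold.
\end{SA}

It holds for \eqref{eq:intro} and in all examples of Section~\ref{sec:game}. Without it, Steps 2--4 apply with $D_0=\overline D$. The bounds by $\Gamma(\kappa-)$ and $I(\kappa-)$ then hold for the stochastic problem posed in any bounded open neighborhood of $\overline D$. The opposite bounds, proved next, do not use this assumption.

\subsection{From policies to recurrent bridges}

\begin{proposition}\label{prop:nec}
Along a sequence $\eps\downarrow0$, consider $\kappa$-policies and stopping times $\sigma\le\tau$ with $\eps\log\E[\sigma]\to\theta\in(0,\infty)$. Then there is a recurrent $\kappa$-bridge $J$ of height $\theta$ such that
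\begin{equation}\label{eq:neccost}
\sS(J)\le\limsup\eps\log\frac{\E\int_0^\sigma e^{\varphi(Y_{[t]})/\eps}\,dt}{\E[\sigma]} .
\end{equation}
\end{proposition}

\begin{proof}
\emph{Step 1: occupation measures.}
Let $\Omega$ be the Polish space of continuous paths $\omega=(y,w,x)\colon\R\to\overline D\times\R^m\times\R^d$ with $w(0)=0$ and $x(0)=0$, under locally uniform convergence. The shifts are
\[
\Theta_t\omega:=\big(y(t+\cdot),\ w(t+\cdot)-w(t),\ x(t+\cdot)-x(t)\big).
\]
Put $\mathbf Z:=(Y_{0\vee(\cdot\wedge\sigma)},\sqrt\eps W,\sqrt\eps X)$ and
\[
\nu(S):=\frac1{\E[\sigma]}\,\E\int_0^\sigma\mathbf 1_S(\Theta_t\mathbf Z)\,dt\qquad\text{for Borel sets }S\subset\Omega .
\]
These probability measures have three properties. First, they are almost stationary:
\begin{equation}\label{eq:stat}
|\nu(S)-\nu(\Theta_s^{-1}S)|\le|s|/\E[\sigma].
\end{equation}
Second, suppose that $S$ depends only on $(w,x)$. The noise has stationary increments, and $\E[\sigma]\ge1$ for small $\eps$. So the Cauchy--Schwarz inequality and Lemma~\ref{lem:tail} give
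\begin{equation}\label{eq:dom}
\nu(S)\le\P(\mathbf Z\in S)^{1/2}\int_0^\infty\P(\tau>t)^{1/2}\,dt\le3e^{C_0/\eps}\,\P(\mathbf Z\in S)^{1/2}.
\end{equation}
Third, under $\nu$ the future noise $w^+:=w|_{[0,\infty)}$ has the law of $\sqrt\eps W$ and is independent of the past $\omega^-:=\omega|_{(-\infty,0]}$. This is because $\{t<\sigma\}$ and $(\Theta_t\mathbf Z)^-$ are $\cF_t$-measurable.

By (F1) and \eqref{eq:dom}, the laws of $(w,x)$ under $\nu$ are exponentially tight. Moreover, $\nu$-almost surely, $|y(t)-y(s)|$ is at most $M|t-s|$ plus the oscillation of $x$ on $[s,t]$. By the Arzel\`a--Ascoli theorem, the measures $\nu$ are exponentially tight. By (F2), we may assume that they satisfy an LDP with a good rate function $\hat J$. By \eqref{eq:stat}, the function $\hat J\wedge\theta$ is shift invariant.

Let $J^-$ be the rate function of $\omega^-$. We compute the rate function of $(\omega^-,w^+)$ both by contraction and by independence. This gives, for all $\omega^-$ and $w^+$,
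\begin{equation}\label{eq:product}
\min\big\{\hat J(\tilde\omega):\ \tilde\omega^-=\omega^-,\ \tilde w^+=w^+\big\}=J^-(\omega^-)+\tfrac12\int_0^\infty|\dot w^+(t)|^2\,dt .
\end{equation}
The integral is infinite if $w^+$ is not absolutely continuous.

\smallskip
\emph{Step 2: the rate function is a bridge.}
Let $\hat J(\omega)<\theta$. By \eqref{eq:product} and shift invariance, $w=\int_0^\cdot u(s)\,ds$ for some $u$ with $\cE(u)\le\hat J(\omega)$.

We show that $x=Ku$. Fix $t\in\R$ and $\delta>0$, and let $g$ be a matrix-valued step function with compact support. The set where $|x(t)-\int g\,dw|>\delta$ is open in $\Omega$. By (F1), \eqref{eq:dom} and the LDP lower bound, on this set
\[
\hat J\ge\frac{\delta^2}{4\|k_t-g\|^2}-C_0 .
\]
Hence $|x(t)-\int g(s)u(s)\,ds|\le\delta$ once $g$ is close enough to $k_t$. Let $g\to k_t$, and then $\delta\downarrow0$.

Next, the set $S_T$ of paths for which $y-x$ is absolutely continuous on $[-T,T]$, with derivative in $F_\kappa(y_{[t]})$, is closed. It contains $\Theta_t\mathbf Z$ whenever $T+1\le t\le\sigma-T$. So $\nu(\Omega\setminus S_T)\le(2T+1)/\E[\sigma]$, and $\hat J\ge\theta$ outside $S_T$. Therefore $(y,u)\in\cZ_\kappa$.

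We identify $(y,u)\in\cZ_\kappa$ with $(y,\int_0^\cdot u(s)\,ds,Ku)\in\Omega$ and put $J:=\hat J\wedge\theta$. For $c<\theta$, the two topologies agree on the compact set $\cK_c=\{\hat J\le c\}$. Since $\min\hat J=0$, property (B1) holds. In the situation of (B2), formula \eqref{eq:product} first gives
\[
J^-(\omega^-)\le J(y,u)-\tfrac12\int_0^\infty|u(t)|^2\,dt .
\]
Applied with $\dot w^+=u'$, it then provides the required trajectory. So $J$ is a bridge.

\smallskip
\emph{Step 3: recurrence.}
Fix $c<\theta$, $\omega\in\cK_c$ and $h,\eta>0$. By compactness, it suffices to prove (B3) for a metric on $\Omega$. Let $S\subset\cK_c$ be the set of endpoints of chains in $\cK_c$ that start at $\omega$, have length $n\ge0$, and have jumps smaller than $\eta$. Define
\[
O:=\{\omega'\in\Omega:\operatorname{dist}(\omega',\Theta_hS)<\eta/2\}.
\]
Every point of $\overline O\cap\cK_c$ is the endpoint of such a chain with $n\ge1$. We must therefore show that $\omega\in\overline O$.

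Since $\overline O\cap\cK_c\subset S$ and $\Theta_hS\subset O$, the closed set $S_{\rm out}:=\overline O\setminus\Theta_h^{-1}O$ does not meet $\cK_c$. As $\hat J$ is good, its infimum over $S_{\rm out}$ exceeds $c$. Suppose that $\omega\notin\overline O$. Then $S_{\rm in}:=\Theta_h^{-1}O\setminus\overline O$ is an open neighborhood of $\omega$, so $\nu(S_{\rm in})\ge e^{-(c+o(1))/\eps}$. But \eqref{eq:stat}, applied to $O$, gives
\[
\nu(S_{\rm in})\le\nu(\Theta_h^{-1}O\setminus O)\le\nu(O\setminus\Theta_h^{-1}O)+\frac h{\E[\sigma]}\le\nu(S_{\rm out})+\frac h{\E[\sigma]} .
\]
The right-hand side decays at a rate larger than $c$. This contradiction proves (B3).

\smallskip
\emph{Step 4: the cost.}
Let $J(y,u)<\theta$ and $\delta>0$. Let $U\subset\Omega$ be the open set of all $\omega'$ with $\varphi(y'_{[0]})>\varphi(y_{[0]})-\delta$. Discarding the times $t<1$, we see that the ratio in \eqref{eq:neccost} is at least
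\[
e^{(\varphi(y_{[0]})-\delta)/\eps}\big(\nu(U)-1/\E[\sigma]\big)\ge e^{(\varphi(y_{[0]})-\delta-J(y,u)+o(1))/\eps}.
\]
This proves \eqref{eq:neccost}.
\end{proof}

\subsection{Proof of the inequalities \eqref{eq:mainT} and \eqref{eq:mainV}}
For a fixed initial segment, $\E[\tau\wedge1]$ stays bounded away from zero. Since $\varphi\le0$, it follows that $\liminf\eps\log\cT^\eps(\kappa)\ge0$ and $\limsup V^\eps(\kappa)\le0$.

Let $J$ be a recurrent $\kappa_0$-bridge of height $\theta$, where $\kappa_0<\kappa$. Apply Proposition~\ref{prop:suff} and stop at $\sigma\wedge e^{\theta_0/\eps}$. For small $\eps$, this time has mean at least $\frac12e^{\theta_0/\eps}$. Hence
\[
\liminf\eps\log\cT^\eps(\kappa)\ge\theta_0,\qquad\limsup V^\eps(\kappa)\le\max\{-\theta_0,\sS(J)+\delta\}.
\]
Let $\theta_0\uparrow\theta$ and $\delta\downarrow0$, optimize over $J$, and let $\kappa_0\uparrow\kappa$. This gives the bounds by $\Gamma(\kappa-)$ and $I(\kappa-)$. As $\kappa$ is arbitrary, Lemma~\ref{lem:tail} shows that $\Gamma$ is finite.

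If $\limsup\eps\log\cT^\eps(\kappa)$ is positive, apply Proposition~\ref{prop:nec} to nearly optimal policies with $\sigma=\tau$. It shows that this upper limit is at most $\Gamma(\kappa)$.

Finally, take nearly optimal policies and stopping times along a sequence that attains $\liminf V^\eps(\kappa)$. We may assume that $\eps\log\E[\sigma]\to\theta\in[-\infty,C_0]$. If $\theta\le0$, then $\liminf V^\eps(\kappa)\ge0\ge I(\kappa)$. Otherwise Proposition~\ref{prop:nec} gives
\[
\liminf V^\eps(\kappa)\ge\max\{-\theta,\sS(J)\}\ge I(\kappa).
\]
The monotone functions $\Gamma$ and $I$ have at most countably many jumps. The last assertion of Theorem~\ref{thm:main} follows from Proposition~\ref{prop:suff} and Markov's inequality. \qed

\subsection{Proof of Corollary~\ref{cor:rate}}
The noise now has independent increments. Given $\cF_t$, on $\{\tau>t\}$, the continuation of a policy is again a policy. By Markov's inequality, it survives a further time $e\cT^\eps(\kappa)$ with probability at most $1/e$. Hence $\beta^\eps(\kappa)\ge1/(e\cT^\eps(\kappa))$.

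Conversely, let $0<\theta_0<\Gamma(\kappa-)$ and take the policy from Proposition~\ref{prop:suff}. Given $q_n$, the failures (ii) and (iii) depend only on the increments of $W$ on $[nh,(n+1)h]$. So $(q_n)$, killed at these failures, is still a Markov chain. Let $\hat P$ be its transition matrix on the states reachable from $o$, and let $\varrho$ be the spectral radius of $\hat P$. Then $\beta^\eps(\kappa)\le-h^{-1}\log\varrho$. For small $\eps$, the expected number of steps is at least $\frac12e^{\theta_0/\eps}$. It is also at most $\operatorname{tr}(\mathrm{id}-\hat P)^{-1}\le|Q|/(1-\varrho)$. Thus $\beta^\eps(\kappa)\le e^{-(\theta_0+o(1))/\eps}$.

It remains to treat the case $\Gamma(\kappa-)=0$. Here the first inequality of the corollary is to be read with $\beta^\eps\wedge1$ in place of $\beta^\eps$, since for degenerate noise the exit may be certain within a bounded time; it is then trivial. \qed

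\end{document}
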